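\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\dpp}{\,\mathrm{d}^*p}
\newcommand{\DC}{\mathcal D}
\newcommand{\EC}{\mathcal E}
\newcommand{\TC}{\mathcal T}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{The March--Young inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a density on $\R^d$, $s>0$, $n=d+2s$ and $c_\nu$ be the
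Thomas--Fermi constant in dimension $\nu$. Assuming that $d=1$ or that $s$
exceeds a number depending only on $d$, we construct an operator $\ga\geq0$
with density $\rho$ such that
$\Tr(-\Delta\ga)+c_{2s}\Tr\ga^{1+1/s}\leq\int|\nabla\sqrt\rho|^2
+c_n\int\rho^{1+2/n}$. Both constants on the right are sharp. This proves the
March--Young conjecture in $\R^n$, per unit transversal volume, for densities
depending on $d$ of the coordinates, and yields a reverse Lieb--Thirring
inequality with the semiclassical constant.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\rho$ be a nonnegative function on $\R^n$ and $\TC(\rho)$ be the infimum
of the kinetic energy $\Tr(-\Delta\ga)$ over all operators $0\leq\ga\leq1$ in
$L_2(\R^n)$ with density $\ga(x,x)=\rho(x)$. Put
$c_\nu:=4\pi\nu(\nu+2)^{-1}\,\Gamma(1+\nu/2)^{2/\nu}$ for $\nu>0$. It has been
conjectured that
\begin{equation}\label{1}
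\TC(\rho)\ \leq\ \int|\nabla\sqrt\rho\,|^2\,\dr x+c_n\int\rho^{1+2/n}\,\dr x\,,
\end{equation}
that is, the kinetic energy of fermions with a given density need not exceed
the sum of the von Weizs\"acker and Thomas--Fermi energies. The problem goes
back to March and Young \cite{MY}, whose argument is valid for $n=1$; see also
\cite{L} and \cite{LLS}.

There are two standard ways of constructing an operator $\ga$ with prescribed
density. In the first, one changes variables so that $\rho$ becomes constant and
takes plane waves in the new coordinates \cite{MY}. For $n>1$ such a change of
variables is in general not conformal, and the kinetic energy depends on its
distortion. In the second, one glues together free Fermi gases, using weights
which are functions of $\rho(x)$. In this way Lewin, Lieb and Seiringer
\cite{LLS} proved that
$$
\TC(\rho)\ \leq\ C_n(1+\eps^{-1})\int|\nabla\sqrt\rho\,|^2\,\dr x
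+(1+\eps)\,c_n\int\rho^{1+2/n}\,\dr x\,,\qquad\forall\eps>0\,.
$$
This is the general upper bound used in recent work (see, for instance,
\cite{CL}). It contains neither of the two constants of (\ref{1}).

Our purpose is to obtain both constants at once in the following family of
inequalities. Let $\rho$ be a density on $\R^d$, $s>0$ and $n=d+2s$. We look for
an operator $\ga\geq0$ in $L_2(\R^d)$ with density $\rho$ such that
\begin{equation}\label{2}
\Tr(-\Delta\ga)+c_{2s}\Tr\ga^{1+1/s}\ \leq\
\int|\nabla\sqrt\rho\,|^2\,\dr x+c_n\int\rho^{1+2/n}\,\dr x\,.
\end{equation}
If $2s$ is an integer then (\ref{2}) gives (\ref{1}), per unit volume in the last
$2s$ variables, for densities on $\R^n$ which do not depend on these variables.
We prove (\ref{2}) for every $s>0$ when $d=1$, and for $s\geq s_0(d)$ in every
dimension $d$ (Theorem~\ref{T7}). The first case covers all layered densities
in $\R^3$. In the second the threshold $s_0(d)$ is independent of $\rho$, which
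may be arbitrarily large and may oscillate on any scale. We do not prove the full
conjecture: for general densities in dimensions $n\geq2$, which correspond to
$s=0$, our method does not give (\ref{1}).

The dual form of (\ref{2}) is a lower bound for the Riesz means of
Schr\"odinger operators. Its constant is the same as in the upper bound of
Laptev and Weidl \cite{LW}. Lower bounds of a related type on the line, without
sharp constants, were found in \cite{DR}; for recent progress on the upper
bounds see \cite{X}.

For $d=1$ it suffices to combine the change of variables from \cite{MY} with the
Araki--Lieb--Thirring inequality. For $d>1$ we quantize the classical minimizer
after replacing its Fermi momentum with a local average. The resulting symbol is
not a function of $x$ times a function of $p$, so that inequality no longer
applies. We use instead the Jensen--Poisson inequality in a strip, which
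estimates $\Tr\ga^{1+1/s}$ by a Hilbert--Schmidt norm and an $\Sf_4$-norm. Both
are explicit integrals. The latter falls below its classical value by a mean
square oscillation of $\sqrt\rho$, and all the errors are $O(s^{-1})$ times the
same oscillation.

\section{Classical energy}\label{S2}

Throughout, $s>0$, $r:=1+1/s$, $n:=d+2s$ and $\dr^*p:=(2\pi)^{-d}\dr p$. We
call a function $\rho\geq0$ on $\R^d$ {\sl admissible} if $\rho\not\equiv0$,
$\psi:=\sqrt\rho\in H^1(\R^d)$ and $\rho\in L_{1+2/n}(\R^d)$. Given $A>0$, define
\begin{gather*}
\EC_A(\ga):=\Tr(-\Delta\ga)+A\Tr\ga^r\,,\\
e_A(t):=\min\Big\{\int(|p|^2f+Af^r)\dpp\,:\,f\geq0,\ \int f\dpp=t\Big\}.
\end{gather*}
Since the convex function $Af^r$ lies above its supporting lines, the minimum is
attained at $f=((\la-|p|^2)_+/rA)^s$, where $\la$ is determined by $t$.

The Legendre transform of $c_\nu t^{1+2/\nu}$, $t\geq0$, equals
$\ell_\nu\la_+^{1+\nu/2}$, where $\ell_\nu:=(4\pi)^{-\nu/2}/\Gamma(2+\nu/2)$. We
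also have $\int\ell_{2s}(\la-|p|^2)_+^{s+1}\dpp=\ell_n\la_+^{1+n/2}$. Hence
$e_A(t)=c_nt^{1+2/n}$ for $A=c_{2s}$, and (\ref{2}) takes the form
\begin{equation}\label{3}
\EC_A(\ga)\ \leq\ \int|\nabla\psi|^2\,\dr x+\int e_A(\rho)\,\dr x\,.
\end{equation}
If $a>0$ and $A'=a^{1/s}A$ then $\EC_A(a\ga)=a\,\EC_{A'}(\ga)$ and
$e_A(at)=a\,e_{A'}(t)$. Therefore it is enough to prove (\ref{3}), for all
admissible $\rho$, with one value of $A$.

Let us put
$$
b(p):=(1-|p|^2/s)_+\,,\qquad Z_j:=\int b^{s+j}\dpp\,,\qquad
\beta:=\frac{s}{s+1+d/2}\,,
$$
and fix $A:=s^2(s+1)^{-1}Z_0^{1/s}$. Since $Z_1/Z_0=(s+1)/(s+1+d/2)$, we have
\begin{equation}\label{4}
Z_0^{-1}\int|p|^2\,b^s\dpp=\frac{\beta d}{2}\,,\qquad AZ_0^{-r}Z_1=\beta s\,.
\end{equation}
The minimizer is now $Z_0^{-1}k^{2s}b(p/k)^s$ with $k=t^{1/n}$, and
\begin{equation}\label{5}
e_A(t)\ =\ \beta\,(s+d/2)\,t^{1+2/n}\,.
\end{equation}

\section{Trace inequality}\label{S3}

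We shall use the Stein--Hirschman interpolation theorem in the following form.
Let $T_z$ be a bounded continuous $\Sf_2$-valued function on the strip
$0\leq\mathrm{Re}\,z\leq1$, holomorphic in its interior. Let $0<\theta<1$ and
$1/q=(1-\theta)/2+\theta/4$. If $\|T_{i\tau}\|_{\Sf_2}$ does not depend on
$\tau\in\R$ then
\begin{equation}\label{6}
\log\|T_\theta\|_{\Sf_q}\ \leq\ (1-\theta)\log\|T_0\|_{\Sf_2}
+\theta\int\log\|T_{1+i\tau}\|_{\Sf_4}\,\mu(\dr\tau)\,,
\end{equation}
where $\mu$ is the probability measure with density
$\sin(\pi\theta)/(2\theta(\cosh\pi\tau+\cos\pi\theta))$. For matrices this is
contained in \cite[Theorem 3.1]{SBT} (see also \cite{Hi}), and the general case
follows by taking finite dimensional compressions.

Assume that $s\geq3$ and take $\theta:=2/(s+1)$. Then $q=2r$, and the density of
$\mu$ is at most $\pi/(2\cosh\pi\tau)$. In particular, each moment of $\mu$ is
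bounded uniformly in $s$.

Let $\rho$ be admissible and $\ka$ be a positive continuous function on $\R^d$.
Denote by $K:L_2(\dr^*p)\to L_2(\dr x)$ the operator with integral kernel
\begin{equation}\label{7}
K(x,p)\ :=\ \psi(x)\,\big(Z_0^{-1}\ka(x)^{-d}\,b(p/\ka(x))^s\big)^{1/2}\,
e^{ix\cdot p}\,.
\end{equation}
Clearly, $KK^*$ has density $\rho$. Define
\begin{gather*}
F(x,p):=Z_1^{-1}\ka(x)^{-d}\,b(p/\ka(x))^{s+1}\,,\\
P(x,y):=\int\Big|\int F(x,p)^{\frac{1-i\tau}4}F(y,p)^{\frac{1+i\tau}4}\,
e^{i(x-y)\cdot p}\dpp\,\Big|^2\mu(\dr\tau)\,.
\end{gather*}
Then $\int F(x,p)\dpp=1$, and the kernel $P$ is nonnegative and symmetric. We
write $Pf(x):=\int P(x,y)f(y)\,\dr y$ and $Q(f):=\int f\,Pf\,\dr x$.

\begin{lemma}\label{L1}
Let $\de:=(d+2)/n$ and $u:=\ka^{-d/2}\rho^{(1+\de)/2}$. Then
$$
A\Tr(KK^*)^r\ \leq\ \beta\,(s-1)\int\rho^{1+2/n}\,\dr x+\beta\,Q(u)\,.
$$
\end{lemma}

\begin{proof}
By monotone convergence, it suffices to prove the estimate with $K$ replaced by
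$\chi K$, where $\chi$ is the characteristic function of a bounded set on which
$\rho$ and $\rho^{-1}$ are bounded. Put $v:=\rho^{1+2/n}$ and consider the
operators $T_z$ with kernels
$$
\chi(x)\,(vF)^{(1-z)/2}\,(u^2F)^{z/4}\,e^{ix\cdot p}\,,
$$
understood to be zero where $F=0$. These kernels are uniformly bounded on the
strip and vanish outside a fixed compact set. Moreover,
$$
\|T_{i\tau}\|_{\Sf_2}^2=\int\chi v\,\dr x\,,\qquad
\int\|T_{1+i\tau}\|_{\Sf_4}^4\,\mu(\dr\tau)=Q(\chi u)\leq Q(u)\,,
$$
where the second equality follows from $\|T\|_{\Sf_4}^4=\|TT^*\|_{\Sf_2}^2$.
Since $2r(1-\theta)=2(s-1)/s$ and $2r\theta=4/s$, the estimate (\ref{6}) and the
concavity of the logarithm give
$$
s\,\|T_\theta\|_{\Sf_{2r}}^{2r}\ \leq\ (s-1)\int v\,\dr x+Q(u)\,.
$$
Finally, $v^{s-1}u^2=\rho^{s+1}\ka^{-d}$, so that
$|T_\theta(x,p)|^{2r}=\chi\rho^r\ka^{-d/s}F$. By (\ref{4}), we have
$A\,|K(x,p)|^{2r}=\beta s\,\rho^r\ka^{-d/s}F$. Thus
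$A^{1/2r}\chi K=(\beta s)^{1/2r}T_\theta$, and the lemma follows.
\end{proof}

\section{Local Fermi momentum}\label{S4}

From now on $C$ and $c$ denote positive constants depending only on $d$. Let
$N:=3d+7$, $s\geq N$, and let $g$ be the probability density on $\R^d$
proportional to $(1+|z|)^{-N}$. We define $\ka(x)$ as the positive root of the
equation
\begin{equation}\label{8}
\int\rho(y)\,g(\ka\,(x-y))\,\dr y\ =\ \ka^{2s}\,.
\end{equation}
The left hand side is positive, continuous and nonincreasing in $\ka$, and is at
most $g(0)\int\rho$. Therefore the root exists, is unique and is a bounded
function of $x$. This definition is modelled on Shen's critical radius
\cite{Sh}, and the first bound (\ref{10}) below is a temperateness condition in
the sense of \cite[Chapter 18]{H}.

In what follows, functions written without an argument are evaluated at $x$, and
a prime indicates the value at $y$. Put
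\begin{gather*}
\rho_0:=\ka^n\,,\qquad\psi_0:=\ka^{n/2}\,,\qquad
R:=1+\ka\,|x-y|\,,\qquad t:=\log(\ka'/\ka)\,,\\
G(x,y):=\ka^d\,g(\ka\,(x-y))=g(0)\,\ka^dR^{-N}\,.
\end{gather*}
Then $\int G\,\dr y=1$, and (\ref{8}) means that $\int G\,\rho'\,\dr y=\rho_0$.
The oscillation of $\psi$ will be measured by
$$
D:=\int G\,(\psi-\psi')^2\,\dr y\,,\qquad
\om:=\min\{1,\sqrt D/\psi_0\}\,,\qquad\DC:=\int\ka^2D\,\dr x\,.
$$

\begin{lemma}\label{L2}
For all $x$ and $y$ we have
\begin{gather}
|\psi-\psi_0|\leq\sqrt D\,,\qquad\psi\,\om\leq2\sqrt D\,,\qquad
\int G\,|\rho'-\rho_0|\,\dr y\leq4\rho_0\,\om\,,\label{9}\\
s\,|t|\leq\frac N2\log R\,,\qquad s\,|t|\leq2\,(R^{2N}-1)\,\om\,.\label{10}
\end{gather}
The function $\log\ka$ is locally Lipschitz, and
$\int\rho\,|\nabla\log\ka|^2\,\dr x\leq Cs^{-2}\DC$.
\end{lemma}

\begin{proof}
The first estimate (\ref{9}) is the triangle inequality in $L_2(G\,\dr y)$, and
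the second follows from the first. The integral in the third is at most
$2\rho_0$. Since $\int G(\psi'-\psi_0)^2\dr y\leq4D$ and
$\int G(\psi'+\psi_0)^2\dr y\leq4\rho_0$, it is also at most $4\psi_0\sqrt D$.

Let us fix $x$, $y$ and put $G_y(z):=\ka^dg(\ka\,(y-z))$ and
$X:=\rho_0^{-1}\int G_y(z)\rho(z)\,\dr z$. The equation (\ref{8}) at the point
$y$ and the monotonicity of its left hand side show that $e^{2st}\leq X$ if
$t\geq0$, and $e^{2st}\geq X$ if $t\leq0$. Hence $2s|t|\leq|\log X|$. We have
$R^{-N}\leq G_y(z)/G(x,z)\leq R^N$, so that $R^{-N}\leq X\leq R^N$. This gives
the first estimate (\ref{10}). Since $G_y$ and $G(x,\cdot)$ are probability
densities,
$$
|X-1|=\rho_0^{-1}\Big|\int(G_y(z)-G(x,z))\,(\rho(z)-\rho_0)\,\dr z\Big|
\leq4\,(R^N-1)\,\om\,.
$$
The second estimate (\ref{10}) now follows from $|\log X|\leq R^N|X-1|$.

By (\ref{10}), the function $\log\ka$ is locally Lipschitz and
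$s\,|\nabla\log\ka|\leq4N\ka\,\om$ almost everywhere. It remains to use the bound
$\psi\,\om\leq2\sqrt D$.
\end{proof}

\begin{lemma}\label{L3}
Let $\DC_1:=\iint_{R\leq2}\ka^{d+2}(\psi-\psi')^2\,\dr x\,\dr y$. Then
$0<\DC\leq C\,\DC_1<\infty$.
\end{lemma}

\begin{proof}
We have $\DC>0$ because $\psi$ is not constant. If $R\leq2$ then
$1/2\leq\ka'/\ka\leq2$ by (\ref{10}), whence
$\DC_1\leq C\int\ka^2\rho\,\dr x<\infty$.

Let $L\in\{2,4,8,\ldots\}$, $J:=L^2$ and $x_j:=x+j(y-x)/J$, $0\leq j\leq J$. If
$R\leq L$ then (\ref{10}) gives $L^{-1}\leq\ka(x_j)/\ka\leq L$. Consequently,
$\ka(x_j)|x_{j+1}-x_j|\leq1$ and
$$
\ka^{d+2}(\psi-\psi')^2\ \leq\ L^{d+2}J\sum_{j=0}^{J-1}\ka(x_j)^{d+2}\,
(\psi(x_j)-\psi(x_{j+1}))^2\,.
$$
The linear map $(x,y)\mapsto(x_j,x_{j+1})$ has Jacobian $J^{-d}$. Therefore the
integral of the left hand side over the set $\{R\leq L\}$ is at most
$(LJ)^{d+2}\DC_1=L^{3d+6}\DC_1$. Summing over the sets $\{L/2\leq R\leq L\}$, we
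obtain $\DC\leq C\sum_LL^{3d+6-N}\DC_1\leq C\,\DC_1$.
\end{proof}

Note that (\ref{9}) and Lemma~\ref{L3} imply $\int\ka^2\rho_0\,\dr x<\infty$.

We shall compare $P$ with the kernels obtained by freezing $\ka$. Put
$$
\Phi:=\int F(x,p)^{1/2}e^{i(x-y)\cdot p}\dpp\,,\qquad
\Phi':=\int F(y,p)^{1/2}e^{i(x-y)\cdot p}\dpp\,.
$$
These functions of $(x,y)$ are real and, by Plancherel's theorem,
\begin{equation}\label{11}
\int\Phi^2\,\dr y\ =\ \int\Phi'^{\,2}\,\dr x\ =\ 1\,.
\end{equation}

\begin{lemma}\label{L4}
There exists $s_1(d)\geq N$ such that, for $s\geq s_1(d)$,
\begin{enumerate}
\item[(\bf a$_1$)] $P\leq C\ka^dR^{-8N}$ and
$|P-\Phi^2|\leq C\,|t|\,\ka^dR^{-8N}$;
\item[(\bf a$_2$)] $|P-\Phi\,\Phi'|\leq C\,t^2\,\ka^dR^{-8N}$;
\item[(\bf a$_3$)] $\Phi\geq c\,\ka^{d/2}$ and
$|\ka\,\Phi-\ka'\Phi'|\leq C\,|t|\,\ka^{1+d/2}$ whenever $R\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a(t,p):=(Z_1^{-1}e^{-dt}\,b(e^{-t}p)^{s+1})^{(1-i\tau)/4}$ and
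$$
\varphi(t_1,t_2):=\int a(t_1,p)\,\overline{a(t_2,p)}\,e^{iz\cdot p}\dpp\,,
\qquad z:=\ka\,(x-y)\,.
$$
Rescaling $p$, we see that
$$
P=\ka^d\int|\varphi(0,t)|^2\mu(\dr\tau)\,,\qquad
\Phi=\ka^{d/2}\varphi(0,0)\,,\qquad\Phi'=\ka^{d/2}\varphi(t,t)\,.
$$
Put $M:=4N+3$ and let $s\geq8M$. Each differentiation of $b^{(s+1)(1-i\tau)/4}$
lowers the exponent by at most one, and the factor of order $s(1+|\tau|)$ coming
from the exponent is accompanied by the factor $\nabla b=-2p/s$. Also,
$b(p)^{s/8}\leq e^{-|p|^2/8}$ and $Z_1\to(4\pi)^{-d/2}$ as $s\to\infty$. It
follows that all derivatives of $a$ with respect to $(t,p)$ of order at most $M$
are bounded by
$$
C\,(1+|\tau|)^M\,e^{C|t|}\exp(-e^{-2t}|p|^2/16)
$$
uniformly in $s$. Integrating by parts $4N+1$ times, we find that $\varphi$ and
its first and second derivatives are bounded by
$C(1+|\tau|)^{2M}e^{C(|t_1|+|t_2|)}R^{-4N-1}$. If $|t_1|,|t_2|\leq|t|$ and $s$ is
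sufficiently large then, by the first estimate (\ref{10}), this does not exceed
$C(1+|\tau|)^{2M}R^{-4N}$. Since the moments of $\mu$ are uniformly bounded, we
obtain ({\bf a$_1$}) and the second estimate ({\bf a$_3$}).

The function $a$ is even in $p$, so that
$\varphi(t_2,t_1)=\overline{\varphi(t_1,t_2)}$. Therefore
$|\varphi(0,t)|^2-\varphi(0,0)\,\varphi(t,t)$ vanishes at $t=0$ together with its
first derivative, and ({\bf a$_2$}) follows from Taylor's formula. Finally,
$\varphi(0,0)$ converges uniformly to a positive multiple of $e^{-|z|^2/2}$ as
$s\to\infty$. This gives the first estimate ({\bf a$_3$}).
\end{proof}

\section{March--Young inequality}\label{S5}

In the next two lemmas $s\geq s_1(d)$, $\ka$ is defined by (\ref{8}), and
$w:=\ka\psi$. The first provides the gain, and the second estimates the cost of
averaging the Fermi momentum.

\begin{lemma}\label{L5}
$\ Q(w)\leq\int w^2\,\dr x-(c-Cs^{-2})\,\DC$.
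\end{lemma}

\begin{proof}
In view of (\ref{11}),
\begin{multline}\label{12}
\int w^2\,\dr x-Q(w)\ =\ \frac12\iint(w\,\Phi-w'\Phi')^2\,\dr x\,\dr y\\
-\iint w\,w'\,(P-\Phi\,\Phi')\,\dr x\,\dr y\,.
\end{multline}
By (\ref{9}) and (\ref{10}), we have $\ka'\leq R\,\ka$ and
\begin{equation}\label{13}
(\psi+\psi')\,|t|\ \leq\ Cs^{-1}R^{2N}\big(\sqrt D+|\psi-\psi'|\big)\,.
\end{equation}
Together with ({\bf a$_2$}), this shows that
$$
w\,w'\,|P-\Phi\,\Phi'|\ \leq\ Cs^{-2}\ka^2\big(D+(\psi-\psi')^2\big)\,G\,.
$$
Hence the last integral in (\ref{12}) is bounded by $Cs^{-2}\DC$.

In the other double integral we keep only the region $R\leq2$ and write
$$
w\,\Phi-w'\Phi'\ =\ \ka\,\Phi\,(\psi-\psi')+\psi'\,(\ka\,\Phi-\ka'\Phi')\,.
$$
By ({\bf a$_3$}) and (\ref{13}), the square of the first term has integral at
least $c\,\DC_1$ over this region, and the square of the second has integral at
most $Cs^{-2}\DC$. Applying Lemma~\ref{L3}, we complete the proof.
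\end{proof}

\begin{lemma}\label{L6}
If $u$ and $\de$ are as in Lemma~\ref{L1} then
$$
Q(u)\ \leq\ Q(w)+\de\int\ka^2(\rho-\rho_0)\,\dr x+Cs^{-1}\DC\,.
$$
\end{lemma}

\begin{proof}
Put $h:=\rho/\rho_0$ and $w_0:=\ka\psi_0$, so that $w=w_0h^{1/2}$ and
$u=w_0h^{(1+\de)/2}$, where $0<\de<1$. Let us first show that
\begin{equation}\label{14}
|Pf-w_0|\ \leq\ C\,w_0\,\om
\qquad\text{for }f=w_0h^\alpha\,,\quad1/2\leq\alpha\leq1\,.
\end{equation}
We have $w_0'/w_0=e^{(n+2)t/2}$, $\rho_0'/\rho_0=e^{nt}$ and $n+2\leq4s$.
Therefore (\ref{10}) yields
\begin{gather*}
w_0'/w_0\leq R^N\,,\qquad|w_0'/w_0-1|\leq4R^{3N}\om\,,\\
|h'-1|\ \leq\ R^{2N}\rho_0^{-1}|\rho'-\rho_0|+8R^{4N}\om\,.
\end{gather*}
Since $|h^\alpha-1|\leq|h-1|$, it follows that
$$
|f'-w_0|\ \leq\ C\,w_0\,R^{5N}\big(\om+\rho_0^{-1}|\rho'-\rho_0|\big)\,.
$$
By ({\bf a$_1$}), we have $R^{5N}P\leq CG$, and (\ref{9}) gives
$\int P\,|f'-w_0|\,\dr y\leq Cw_0\,\om$. Further, ({\bf a$_1$}), (\ref{10}) and
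(\ref{11}) imply that $|\int P\,\dr y-1|\leq C\om$. This proves (\ref{14}).

In particular, $Q(u)$ and $Q(w)$ do not exceed
$C\int\ka^2(\rho+\rho_0)\,\dr x<\infty$. By the symmetry of $P$ and (\ref{14}),
$$
Q(u)-Q(w)=\int(u-w)\,P(u+w)\,\dr x
\leq\int w_0\big(2(u-w)+C\om\,|u-w|\big)\,\dr x\,.
$$
Here $u-w=w_0\sqrt h\,(h^{\de/2}-1)$. The inequalities
$\de\log\xi\leq\xi^\de-1\leq\de(\xi-1)$ and $\xi\log\xi\geq\xi-1$ with
$\xi=\sqrt h$ show that
$$
2(u-w)\leq\de\,w_0\big(h-1+(\sqrt h-1)^2\big)\,,\qquad
|u-w|\leq\de\,w_0\,|h-1|\,.
$$
Now $w_0^2(h-1)=\ka^2(\rho-\rho_0)$ and, by (\ref{9}),
$$
w_0^2(\sqrt h-1)^2\leq\ka^2D\,,\qquad
w_0^2\,\om\,|h-1|\leq\ka^2\om\,(2\psi_0\sqrt D+D)\leq3\ka^2D\,.
$$
Since $\de\leq C/s$, the lemma follows.
\end{proof}

\begin{theorem}\label{T7}
For each $d\geq1$ there exists a number $s_0(d)$ with the following property.
Let $\rho$ be an admissible function on $\R^d$, and suppose that either
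\begin{enumerate}
\item[(\bf b$_1$)] $s\geq s_0(d)$, or
\item[(\bf b$_2$)] $d=1$ and $s>0$.
\end{enumerate}
Then there is a trace class operator $\ga\geq0$ with density $\rho$ which
satisfies {\rm(\ref{2})}. In the case {\rm({\bf b$_1$})} the inequality is
strict.
\end{theorem}

\begin{proof}
We have to establish (\ref{3}) with the constant $A$ fixed in Section~\ref{S2}.

Assume ({\bf b$_1$}) and put $\ga:=KK^*$, where $K$ and $\ka$ are given by
(\ref{7}) and (\ref{8}). The middle factor in (\ref{7}) is real and has norm one
in $L_2(\dr^*p)$ for every $x$. Therefore the cross terms in
$\iint|\nabla_xK|^2\dpp\,\dr x$ vanish and, by (\ref{4}),
$$
\Tr(-\Delta\ga)\ =\ \int\Big(|\nabla\psi|^2+\frac{\beta d}2\,\ka^2\rho
+I\,\rho\,|\nabla\log\ka|^2\Big)\dr x\,,
$$
where $I:=Z_0^{-1}\int|(d/2+p\cdot\nabla_p)\,b^{s/2}|^2\dpp\leq C$. Let us add
the estimate of Lemma~\ref{L1} and apply Lemmas~\ref{L2}, \ref{L5} and~\ref{L6}.
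Since $w^2=\ka^2\rho$ and $1/2\leq\beta\leq1$, we obtain
\begin{multline}\label{15}
\EC_A(\ga)\ \leq\ \int|\nabla\psi|^2\,\dr x
+\beta\,(s-1)\int\rho^{1+2/n}\,\dr x-(c-Cs^{-1})\,\DC\\
+\beta\,(1+d/2)\int\rho_0^{2/n}\Big(\rho+\frac2n\,(\rho-\rho_0)\Big)\dr x\,.
\end{multline}
The last integrand is the value at $\rho$ of the supporting line of the convex
function $\xi^{1+2/n}$ at the point $\rho_0$. Hence it does not exceed
$\rho^{1+2/n}$. Choosing $s_0(d)\geq s_1(d)$ so large that $c-C/s_0(d)>0$ in
(\ref{15}) and recalling (\ref{5}), we arrive at (\ref{3}) with strict
inequality.

Now assume ({\bf b$_2$}). Then $k:=\rho^{1/n}$ is bounded and continuous. Put
$Y(x):=\int_0^xk(y)\,\dr y$, $B:=Z_0^{-1}b^s$ and $\ga:=KK^*$, where this time
$$
K(x,p)\ :=\ \psi(x)\,B(p)^{1/2}\,e^{ipY(x)}\,.
$$
The operator $\ga$ has density $\rho$, and (\ref{4}) gives
$$
\Tr(-\Delta\ga)\ =\ \int|\nabla\psi|^2\,\dr x+\frac\beta2\int\rho^{1+2/n}\,\dr x\,.
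$$
The image of the measure $\rho\,\dr x$ under $Y$ has a bounded density $W$, such
that $W(Y(x))=k(x)^{2s}$ when $k(x)>0$ and $W=0$ at all other points. Thus $K^*K$
is unitarily equivalent to $\hat B^{1/2}W\hat B^{1/2}$, where $\hat B$ is the
Fourier multiplier with symbol $B$. The Araki--Lieb--Thirring inequality
\cite{A,LT} states that $\Tr(S^{1/2}TS^{1/2})^r\leq\Tr S^{r/2}T^rS^{r/2}$ for
bounded nonnegative operators $S$, $T$ and $r\geq1$. Consequently,
$$
A\Tr\ga^r\ \leq\ AZ_0^{-r}Z_1\int W^r\,\dr y\ =\ \beta s\int k^{2s+3}\,\dr x
\ =\ \beta s\int\rho^{1+2/n}\,\dr x\,.
$$
The last two formulas and (\ref{5}) imply (\ref{3}).
\end{proof}

\begin{remark}\label{R8}
The Hoffmann-Ostenhof inequality \cite{HO} says that
$\Tr(-\Delta\ga)\geq\int|\nabla\psi|^2$ for every $\ga\geq0$ with density $\rho$.
Replacing $\rho$ with $\eps\rho$ and letting $\eps\to0$, we see that the
coefficient of the gradient term in (\ref{2}) cannot be reduced. Neither can the
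constant $c_n$ (see Example~\ref{E10}).
\end{remark}

\section{Fermi gases and Schr\"odinger operators}\label{S6}

Two consequences of Theorem~\ref{T7} are given below. In both of them we assume
({\bf b$_1$}) or ({\bf b$_2$}).

\begin{example}\label{E9}
Let $m:=2s$ be an integer and $\ga$ be the operator given by Theorem~\ref{T7}. We
fill a Fermi ball in $\R^m$ over each eigenfunction of $\ga$; this is the dual of
the separation of variables used in \cite{La}. Namely, for $q\in\R^m$, let
$\Pi(q)$ be the spectral projection of $\ga$ corresponding to the interval
$((2\pi)^{-m}\mathsf v_m|q|^m,\infty)$, where $\mathsf v_m$ is the volume of the
unit ball. Then
$$
(2\pi)^{-m}\int\Pi(q)\,\dr q=\ga\,,\qquad
(2\pi)^{-m}\int|q|^2\,\Pi(q)\,\dr q=c_m\,\ga^{1+2/m}\,.
$$
The operator $\Pi:=\Pi(-i\nabla_y)$ is an orthogonal projection in
$L_2(\R^d_x\times\R^m_y)$ with density $\rho(x)$, and its kinetic energy per unit
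volume in $y$ is the left hand side of (\ref{2}). Thus (\ref{1}) holds per unit
transversal volume. With $d=1$ and $m=2$, this applies to every admissible
layered density in $\R^3$.

In the case ({\bf b$_1$}) we also obtain (\ref{1}) for densities of finite mass.
Let $\chi\in H^1(\R^m)$, $0\leq\chi\leq1$ and
$\tilde\rho(x,y):=\rho(x)\,\chi(y)^2$. The operator $\chi\Pi\chi$ lies between
$0$ and $1$ and has density $\tilde\rho$. Computing its kinetic energy, we find
$$
\TC(\tilde\rho)\ \leq\ \int|\nabla\sqrt{\tilde\rho}\,|^2\,\dr x\,\dr y
+(1-\eps)\,c_n\int\rho^{1+2/n}\,\dr x\int\chi^2\,\dr y\,,
$$
where $\eps>0$ comes from the strict inequality (\ref{2}) and does not depend on
$\chi$. Therefore $\tilde\rho$ satisfies (\ref{1}) whenever
$\int\chi^{2+4/n}\geq(1-\eps)\int\chi^2$.
\end{example}

\begin{example}\label{E10}
Let $\sigma:=s+1$ and
$$
L_{\sigma,d}^{\rm cl}\ :=\ \frac{\ell_n}{\ell_{2s}}
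\ =\ \frac{\Gamma(\sigma+1)}{(4\pi)^{d/2}\,\Gamma(\sigma+1+d/2)}
$$
be the semiclassical Lieb--Thirring constant. Consider an operator
$H=-\Delta+V$ in $L_2(\R^d)$ with a bounded real potential, such that its
negative part satisfies $\Tr H_-^\sigma<\infty$. We claim that there exists a
function $U\geq0$ for which
\begin{equation}\label{16}
H+U\geq0\qquad\text{and}\qquad
L_{\sigma,d}^{\rm cl}\int U^{\sigma+d/2}\,\dr x\ \leq\ \Tr H_-^\sigma\,.
\end{equation}
For comparison, $\Tr H_-^\sigma\leq L_{\sigma,d}^{\rm cl}\int V_-^{\sigma+d/2}$
when $\sigma\geq3/2$ (see \cite{LW}).

Indeed, let $\rho$ be admissible and $\ga$ be the corresponding operator, with
nonzero eigenvalues $\ga_j$ and orthonormal eigenfunctions $f_j$. By the
definition of the Legendre transform and Jensen's inequality,
$$
\sum_j\big(\ga_j\,(Hf_j,f_j)+c_{2s}\ga_j^r\big)\ \geq\
-\ell_{2s}\sum_j(Hf_j,f_j)_-^\sigma\ \geq\ -\ell_{2s}\Tr H_-^\sigma\,.
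$$
Put $E(\rho):=\int(|\nabla\sqrt\rho\,|^2+V\rho)\,\dr x$. Then (\ref{2}) implies
$$
E(\rho)+c_n\int\rho^{1+2/n}\,\dr x\ \geq\ -\ell_{2s}\Tr H_-^\sigma\,.
$$
Replacing $\rho$ with $a\rho$ and optimizing over $a>0$, we obtain
$E(\rho)+M\|\rho\|_{1+2/n}\geq0$, where
$M^{1+n/2}:=\Tr H_-^\sigma/L_{\sigma,d}^{\rm cl}$. In other words,
$$
\inf_\rho\,\max_U\Big(E(\rho)+\int U\rho\,\dr x\Big)\ \geq\ 0\,,
$$
where $U$ runs over the weakly compact convex set of nonnegative functions with
$\|U\|_{1+n/2}\leq M$. The functional is convex in $\rho$, and is affine and
weakly continuous in $U$. By Fan's minimax theorem \cite{F}, the infimum and the
maximum can be interchanged. Since $1+n/2=\sigma+d/2$ and $(Hf,f)\geq E(|f|^2)$
for $f\in C_0^\infty(\R^d)$, this proves (\ref{16}).

The constant in (\ref{16}) is the best possible. To see this, take $V=-\la W$
with a nonzero function $0\leq W\in C_0^\infty(\R^d)$ and let $\la\to\infty$. If
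$H+U\geq0$ then
$$
\|U\|_{1+n/2}\,\|f^2\|_{1+2/n}\ \geq\ \la\int Wf^2\,\dr x-\int|\nabla f|^2\,\dr x
$$
for all real $f\in C_0^\infty(\R^d)$, whence
$\|U\|_{1+n/2}\geq(1-o(1))\,\la\,\|W\|_{1+n/2}$. On the other hand, by Weyl's
formula, $\Tr H_-^\sigma\sim L_{\sigma,d}^{\rm cl}\int(\la W)^{\sigma+d/2}$. A
smaller constant in place of $c_n$ in (\ref{2}) would lead to a larger constant
in (\ref{16}), so $c_n$ is also sharp.
\end{example}

\end{document}
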